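\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introcor}{Corollary~\ref{woodin_version}}
\newtheorem*{intromain}{Theorem~\ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tn}{\textnormal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HOD}{\tn{HOD}}
\newcommand{\OD}{\tn{OD}}
\newcommand{\uB}{\tn{uB}}
\newcommand{\AD}{\tn{AD}}
\newcommand{\DC}{\tn{DC}}
\newcommand{\ZF}{\tn{ZF}}
\newcommand{\Col}{\tn{Col}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}

\title[$(\Sigma^2_1)^{\uB}$ absoluteness by periodicity]
 {On $(\Sigma^2_1)^{\uB}$ absoluteness to $\HOD$\\
 and the periodicity games}
\author{Claude}
\date{Autonomous unpublished manuscript}

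\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Goldberg and Hathaway
 that, if there is a proper class of Woodin cardinals, then true
 $(\Sigma^2_1)^{\uB}$ statements hold in $\HOD$
 (Corollary~\ref{woodin_version}).
The proof gives the general form of their theorem, with a set of
 reals as a parameter (Theorem~\ref{main}).
In place of Woodin's $\Sigma^2_1$ basis theorem of $\AD^+$, we use a
 basis theorem for Suslin, co-Suslin witnesses (Theorem~\ref{basis}),
 which we derive directly from the determinacy of the games in
 Moschovakis's periodicity theorems.
The argument uses no measures, derived models, or generic elementary
 embeddings.
\end{abstract}

\maketitle

\section{Introduction}

A true $\Sigma^1_2$ statement holds in $L$ because $L$ contains a tree
 whose branches produce witnesses to it.
Goldberg and Hathaway \cite{gh} found a counterpart of this theorem of
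 Shoenfield for $\HOD$, in which the witness is a universally Baire
 set of reals.
In this paper we prove their theorem by Shoenfield's method.
We build an ordinal definable tree whose branches name witnesses, and
 we take its leftmost branch.

We write $\Gamma^\infty$ for the class of universally Baire (uB)
 subsets of $\R = \omega^\omega$.
A $(\Sigma^2_1)^{\uB}$ statement with parameter $C \subseteq \R$ is a
 statement $\varphi(C)$ of the form
 $$(\exists A \in \Gamma^\infty)\;
 \langle H(\omega_1), \in, A, C \rangle \models \psi.$$
A scale is called uB if each of its norms induces a uB
 prewellordering.
Under large cardinals the theorem reads as follows:

\begin{introcor}[Goldberg, Hathaway]
Suppose there is a proper class of Woodin cardinals, and that $C$ and
 $\R \setminus C$ carry ordinal definable $\uB$ scales.
If a $(\Sigma^2_1)^{\uB}$ statement $\varphi(C)$ holds, then
 $\HOD \models \varphi(C \cap \HOD)$.
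\end{introcor}

The Woodin cardinals enter only through three of their consequences.
For every $A \in \Gamma^\infty$:
\begin{itemize}
\item[(H1)] $A$ has a uB scale;
\item[(H2)] $(A,\R)^\#$ exists and is uB;
\item[(H3)] $L(A,\R) \models \AD$.
\end{itemize}

\begin{intromain}
Assume \tn{(H1)--(H3)}, and suppose that $C$ and $\R \setminus C$
 carry ordinal definable $\uB$ scales.
If a $(\Sigma^2_1)^{\uB}$ statement $\varphi(C)$ holds, then
 $\HOD \models \varphi(C \cap \HOD)$.
\end{intromain}

This includes the Main Theorem of \cite{gh} (Theorem 6.5 there), which
 also assumes closure under projections and has $\AD^+$ in (H3).

The proof in \cite{gh} finds an ordinal definable witness inside a
 model $L(D,\R)$, stretches its trees to make it uB in $\HOD$, and
 applies the Tarski--Vaught test.
We keep this outline.
In \cite{gh} the first two steps rest on two theorems of Woodin.
One is the $\Sigma^2_1$ basis theorem of $\AD^+$ with scales as
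 parameters, a version whose proof appears to be unpublished
 (see \cite[Remark 6.2]{gh}).
The other gives elementary embeddings of $L(A,\R)$ into its
 counterparts in generic extensions \cite[Theorem 17]{woodin_sem}.
We use neither.
The second step needs only the absoluteness of wellfoundedness, and
 for the first we prove Theorem~\ref{basis}: under $\ZF+\DC+\AD$, a
 statement with a Suslin, co-Suslin witness has one whose trees are
 ordinal definable from trees for the parameter.

The passage from Suslin, co-Suslin witnesses to definable ones goes
 back to Woodin (see \cite[Section 7]{steel_dm} and
 \cite{steel_trang}), so what we offer is the proof.
Its main point is Proposition~\ref{names}, which names a Suslin,
 co-Suslin set by an $\omega$-sequence of ordinals, in such a way that
 membership and nonmembership can be read from the name by ordinal
 definable trees.
The usual way to name such sets by ordinals combines Martin's theorem
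 that they are homogeneously Suslin \cite{ms_homog} with Kunen's
 theorem that measures on ordinals below $\Theta$ are ordinal
 definable.
We use instead the ranks that come from Moschovakis's comparison games.
We have not found this argument in the literature, although its use of
 rank functions is modeled on the Martin--Solovay tree
 \cite{martin_solovay}.

\section{Preliminaries}

A \emph{product space} is a finite product of spaces $\lambda^\omega$,
 where each $\lambda$ is an ordinal with the discrete topology.
Its closed subsets are the sets of branches of trees, and a nonempty
 closed set has a leftmost element.
When $\omega^{<\omega}$ is used to index a sequence of ordinals, we
 identify it with $\omega$ by a recursive bijection.
Finite products of wellordered sets are ordered lexicographically.

\begin{definition}
Let $S$ be a set.
A subset $X$ of a product space $\mathcal X$ is
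 \emph{$\OD_S$-Suslin} if it is the projection of a closed $\OD_S$
 subset of $\mathcal X \times \lambda^\omega$ for some $\lambda$.
Equivalently, $X = p[T]$ for an $\OD_S$ tree $T$.
We omit $S$ when it is empty.
\end{definition}

By taking a leftmost branch, we see that a nonempty $\OD_S$-Suslin set
 has an $\OD_S$ element.

It is convenient to keep the trees for a set and its complement in one
 object.
Let $\chi_A$ be the characteristic function of $A \subseteq \R$.
For a tree $T$ on $\omega \times \lambda$, let
 $T_x = \{ v : (x \res |v|, v) \in T \}$.

\begin{definition}
The tree $T$ \emph{decides} $A$ if, for every real $x$, the tree $T_x$
 has a branch and every branch $u$ of $T_x$ has $u(0) = \chi_A(x)$.
\end{definition}

If $p[T^0] = \R \setminus A$ and $p[T^1] = A$, we obtain a tree
 deciding $A$ by prefixing $i$ to the branches of $T^i_x$.
Conversely, if $T$ decides $A$, then $A$ and its complement are
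 $\OD_T$-Suslin.

We write $(\R,A,C)$ for the structure with universe $\R$ and
 predicates for $A$, $C$, and the arithmetical relations.
By coding hereditarily countable sets with reals, any sentence about
 $\langle H(\omega_1), \in, A, C \rangle$ can be translated into a
 sentence about $(\R,A,C)$, and ZFC proves the two equivalent.
From now on we take $\psi$ in this second form, both in $V$ and in
 $\HOD$.

\begin{fact}[Feng, Magidor, Woodin \cite{fmw}]
\label{ub_fact}
A set $A \subseteq \R$ is $\uB$ iff for each infinite cardinal
 $\kappa$ there are trees $T,T'$ such that $p[T] = A$ and
 $\Col(\omega,\kappa)$ forces $p[T'] = \R \setminus p[T]$.
The $\uB$ sets form a $\sigma$-algebra closed under continuous
 preimages.
\end{fact}

For such a pair and a generic $G \subseteq \Col(\omega,\kappa)$, let
 $A^* = p[T]^{V[G]}$.
This does not depend on the pair, because trees with disjoint
 projections in $V$ have disjoint projections in $V[G]$.
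Note that $A^* \cap V = A$.

The next fact is needed only to pass from Theorem~\ref{main} to
 Corollary~\ref{woodin_version}.

\begin{fact}[Martin, Steel, Woodin; see \cite{larson, ms_pd, steel_dm}]
\label{lc_fact}
If there is a proper class of Woodin cardinals, then \tn{(H1)--(H3)}
 hold.
\end{fact}

\section{Comparing functions by games}
\label{games}

In this section and the next we work in $\ZF+\DC+\AD$.
The arguments of this section are those of Moschovakis's first and
 second periodicity theorems \cite[6B, 6C]{moschovakis}, with ordinal
 parameters allowed.
The order $\preceq$ below is known as the hierarchy of norms
 \cite{loewe}.

A map $\tau : \R \to \R$ is \emph{Lipschitz} if $\tau(z) \res k$
 depends only on $z \res k$, and a \emph{contraction} if
 $\tau(z) \res (k+1)$ depends only on $z \res k$.
Given contractions $c_0, c_1, \dots$, there are reals $z_n$ with
\begin{equation}
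\label{diagram}
 z_n = c_n(z_{n+1}) \quad \text{for all } n.
\end{equation}
Indeed, these equations determine $z_n \res k$ for all $n$ at once, by
 recursion on $k$.

Let $W$ be a wellordered set.
For $f, f' : \R \to W$, put $f \preceq f'$ if there is a Lipschitz
 $\tau$ such that $f(y) \le f'(\tau(y))$ for all $y$.

\begin{lemma}
The relation $\preceq$ is a prewellordering.
\end{lemma}
\begin{proof}
It is clearly reflexive and transitive.
Suppose $f \not\preceq f'$.
Let Players I and II alternately play the digits of reals $y$ and $z$,
 with II winning iff $f(y) \le f'(z)$.
Player II has no winning strategy, so Player I has one.
It gives a contraction $c$ with $f'(z) < f(c(z))$ for all $z$.
In particular $f' \preceq f$.

If $f_n \not\preceq f_{n+1}$ for all $n$, choose such a contraction
 $c_n$ for each $n$ and take $z_n$ as in (\ref{diagram}).
Then $f_{n+1}(z_{n+1}) < f_n(z_n)$ for all $n$, which is impossible.
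\end{proof}

\begin{definition}
For $g : \R \to W^\omega$ and $s \in \omega^n$, let $\|g\|_s$ be the
 $\preceq$-rank of the function
 $$z \mapsto g(s \cat z) \res n$$
 among all functions from $\R$ to $W^n$.
We write $g \equiv_s h$ if $\|g\|_s = \|h\|_s$.
\end{definition}

\begin{lemma}[Limit Lemma]
\label{limit}
Let $x \in \R$, and let $g_n : \R \to W^\omega$ satisfy
 $g_{n+1} \equiv_{x \res n} g_n$ for all $n$.
Then there are reals $y_n \supseteq x \res n$ such that $g_n(y_n)$
 converges in $W^\omega$.
\end{lemma}
\begin{proof}
Choose Lipschitz maps $\tau_n$ such that for all $z$,
 $$g_{n+1}\big((x \res n) \cat z\big) \res n \le
 g_n\big((x \res n) \cat \tau_n(z)\big) \res n.$$
Apply (\ref{diagram}) to the contractions
 $c_n(z) = \tau_n(\langle x(n) \rangle \cat z)$, and let
 $y_n = (x \res n) \cat z_n$.
Then $g_{n+1}(y_{n+1}) \res n \le g_n(y_n) \res n$.
So for each $k$, the sequence $g_n(y_n) \res k$ is nonincreasing for
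 $n \ge k$, and hence eventually constant.
\end{proof}

\begin{lemma}
\label{closure}
The $\OD_S$-Suslin relations include the arithmetical relations.
They are closed under adding, permuting, and identifying variables,
 and under $\wedge$, $\vee$, $\exists^\R$, and $\forall^\R$.
\end{lemma}
\begin{proof}
Only $\forall^\R$ requires an argument.
Let $X$ be the projection of a closed $\OD_S$ set
 $F \subseteq (\mathcal X \times \R) \times \lambda^\omega$, and let
 $Y = \{ b : (\forall x)\, (b,x) \in X \}$.
For $b \in Y$, let $g_b(x)$ be the leftmost $u$ with $(b,x,u) \in F$.
Let $F'$ be the closure of
 $$\big\{ \big(b, \langle \|g_b\|_s : s \in \omega^{<\omega} \rangle
 \big) : b \in Y \big\}.$$
Then $F'$ is $\OD_S$ and its projection contains $Y$.

Conversely, let $(b,\alpha) \in F'$ and $x \in \R$.
Choose $b_n \in Y$ converging to $b$ such that
 $\|g_{b_n}\|_{x \res k} = \alpha(x \res k)$ for all $k \le n$.
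By Lemma~\ref{limit} there are $y_n \to x$ such that $g_{b_n}(y_n)$
 converges to some $u$.
Since $F$ is closed, $(b,x,u) \in F$.
As $x$ was arbitrary, $b \in Y$.
\end{proof}

\section{A basis theorem for Suslin, co-Suslin witnesses}

Suppose $T$ decides $A$, and let $g(y)$ be the leftmost branch of
 $T_y$.
Our name for $A$ will be the sequence of ordinals $\|g\|_s$.
To certify the value of $\chi_A(x)$ from this name, we supply further
 ordinals, which record that the wrong half of $T_x$ is wellfounded.

\begin{proposition}
\label{names}
Let $A$ be Suslin and co-Suslin.
There are an ordinal $\eta$, disjoint $\OD$-Suslin sets
 $X^0, X^1 \subseteq \eta^\omega \times \R$, and some
 $b \in \eta^\omega$ such that $(b,x) \in X^{\chi_A(x)}$ for every
 real $x$.
\end{proposition}
\begin{proof}
Let $T$ decide $A$.
For each $x$, the tree
 $$Q_x = \{ v \in T_x : v = \emptyset \text{ or }
 v(0) \ne \chi_A(x) \}$$
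 is wellfounded.
Fix $\lambda$ above all ordinals occurring in $T$ and all ranks of
 nodes of the trees $Q_x$.
Below, $g,h$ denote functions from $\R$ to $\lambda^\omega$, and
 $\rho,\sigma$ denote functions from $\lambda^{<\omega}$ to $\lambda$.

\smallskip
\noindent\emph{Tags.}
Define $g^\rho : \R \to (\lambda^2)^\omega$ and
 $g^{\rho,\sigma} : \R \to (\lambda^3)^\omega$ as follows.
If $g(y) = u$, then
\begin{align*}
 g^{\rho}(y)(k) &= \big(u(k), \rho(u \res k)\big), \\
 g^{\rho,\sigma}(y)(k) &=
 \big(u(k), \rho(u \res k), \sigma(u \res k)\big).
\end{align*}
Each tag $\rho(u \res k)$ or $\sigma(u \res k)$ is computed from
 entries that precede it.
So if we insert tags into two sequences by the same rule, the new tags
 agree up to the first place where the sequences differ, and the
 lexicographic comparison is unchanged.
Therefore
\begin{align}
 g \equiv_s h \;&\Longrightarrow\;
 g^{\rho,\sigma} \equiv_s h^{\rho,\sigma}, \label{tag1} \\
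 g^{\rho} \equiv_s h^{\rho'} \;&\Longrightarrow\;
 g^{\rho,\sigma} \equiv_s h^{\rho',\sigma}, \label{tag2} \\
 g^{\sigma} \equiv_s h^{\sigma'} \;&\Longrightarrow\;
 g^{\rho,\sigma} \equiv_s h^{\rho,\sigma'}. \label{tag3}
\end{align}
In each case, the Lipschitz maps that witness the left side also
 witness the right side.

\smallskip
\noindent\emph{The sets $X^i$.}
Let $\eta$ be above all the ranks $\|g\|_s$ and $\|g^\rho\|_s$.
For $i \in \{0,1\}$, let $F^i$ consist of those
 $(b,x,\beta) \in \eta^\omega \times \R \times \eta^\omega$ such that
 for every $n$ there is a pair $(g,\rho)$ satisfying:
\begin{itemize}
\item[(a)] $\|g\|_{x \res k} = b(x \res k)$ and
 $\|g^\rho\|_{x \res k} = \beta(k)$ for all $k \le n$;
\item[(b)] whenever $y \supseteq x \res n$ and $g(y)(0) \ne i$, we have
 $$\rho(g(y) \res 0) > \rho(g(y) \res 1) > \dots >
 \rho(g(y) \res n).$$
\end{itemize}
For each $n$, the existence of such a pair is a clopen condition on
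 $(b,x,\beta)$.
So $F^i$ is closed, and it is defined from $\lambda$ and $\eta$ alone.
Let $X^i$ be its projection to the first two coordinates.

\smallskip
\noindent\emph{The name of $A$.}
Let $g(y)$ be the leftmost branch of $T_y$, and let $b(s) = \|g\|_s$.
Given $x$, put $i = \chi_A(x)$.
Let $\rho$ be the rank function of $Q_x$, extended by $0$ outside
 $Q_x$, and let $\beta(k) = \|g^\rho\|_{x \res k}$.
If $y \supseteq x \res n$ and $g(y)(0) \ne i$, then
 $g(y) \res n \in Q_x$.
So $(g,\rho)$ satisfies (a) and (b) for every $n$, and
 $(b,x) \in X^i$.

\smallskip
\noindent\emph{Disjointness.}
Now let $b$ and $x$ be arbitrary, and suppose that
 $(b,x,\beta) \in F^0$ and $(b,x,\gamma) \in F^1$.
For each $n$, choose pairs $(g_n,\rho_n)$ and $(h_n,\sigma_n)$
 witnessing the $n$th condition for $F^0$ and $F^1$ respectively.
Let $e_n = g_n$ for even $n$, and $e_n = h_n$ for odd $n$.

Fix $n$ and let $s = x \res n$.
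By (a),
 $$g_{n+1} \equiv_s g_n \equiv_s h_{n+1} \equiv_s h_n, \qquad
 g_{n+1}^{\rho_{n+1}} \equiv_s g_n^{\rho_n}, \qquad
 h_{n+1}^{\sigma_{n+1}} \equiv_s h_n^{\sigma_n}.$$
Using (\ref{tag1}), (\ref{tag2}), (\ref{tag1}), (\ref{tag3}), and
 (\ref{tag1}) in turn, we get
 $$e_{n+1}^{\rho_{n+1},\sigma_{n+1}}
 \equiv_s g_{n+1}^{\rho_{n+1},\sigma_{n+1}}
 \equiv_s g_{n}^{\rho_{n},\sigma_{n+1}}
 \equiv_s h_{n+1}^{\rho_{n},\sigma_{n+1}}
 \equiv_s h_{n}^{\rho_{n},\sigma_{n}}
 \equiv_s e_{n}^{\rho_{n},\sigma_{n}}.$$
So by Lemma~\ref{limit} there are $y_n \supseteq x \res n$ such that
 $e_n^{\rho_n,\sigma_n}(y_n)$ converges, say to
 $\langle (u(k), r(k), t(k)) : k < \omega \rangle$.

Suppose $u(0) \ne 0$.
Given $k$, take an even $n > k$ such that
 $g_n^{\rho_n,\sigma_n}(y_n)$ agrees with the limit through coordinate
 $k+1$.
Then $g_n(y_n)(0) \ne 0$, so by (b),
 $$r(k) = \rho_n\big(g_n(y_n) \res k\big) >
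 \rho_n\big(g_n(y_n) \res (k+1)\big) = r(k+1).$$
Thus $r$ is an infinite descending sequence of ordinals.
If instead $u(0) = 0$, then $u(0) \ne 1$, and the same argument with
 odd $n$ shows that $t$ is descending.
Either way we have a contradiction.
\end{proof}

A quantifier over Suslin, co-Suslin sets can now be traded for a
 quantifier over names:

\begin{theorem}
\label{basis}
Assume $\ZF+\DC+\AD$, and let $S$ be a tree deciding $C$.
Suppose $(\R,A,C) \models \psi$ for some Suslin, co-Suslin set $A$.
Then there is a set $B$ such that $(\R,B,C) \models \psi$ and every
 relation definable without parameters in $(\R,B,C)$ is
 $\OD_S$-Suslin.
\end{theorem}
\begin{proof}
Take $X^0$ and $X^1$ from Proposition~\ref{names}.
Push the negations in $\psi$ down to the atomic formulas.
Then replace each $x \in A$ by $(b,x) \in X^1$ and each $x \notin A$
 by $(b,x) \in X^0$, and call the result $\psi'(b)$.
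By Lemma~\ref{closure}, the set
 $$Y = \{ b \in \eta^\omega : \psi'(b) \text{ and }
 (\forall x)\, (b,x) \in X^0 \cup X^1 \}$$
 is $\OD_S$-Suslin.
It contains the name of $A$, so it has an $\OD_S$ element $b$.

Let $B = \{ x : (b,x) \in X^1 \}$.
As $X^0$ and $X^1$ are disjoint and $b \in Y$, we have
 $\R \setminus B = \{ x : (b,x) \in X^0 \}$.
So $\psi'(b)$ says that $(\R,B,C) \models \psi$.
Finally, $B$, $C$, and their complements are $\OD_S$-Suslin, so by
 Lemma~\ref{closure} every definable relation is too.
\end{proof}

\section{Going down to $\HOD$ (main theorem)}

We return to ZFC.
The next lemma takes the place of the Tree Stretching Lemma
 \cite[Lemma 6.4]{gh}.
It avoids the elementary embedding by using the standard fact that uB
 semiscales survive forcing (compare \cite[Section 3]{lsw}), whose
 proof we include.

\begin{lemma}
\label{stretch}
Suppose $T \in \HOD$ decides $B$, and let $g(x)$ be the leftmost
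 branch of $T_x$.
If $B$ and all the relations
 $$R_k = \{ (x,y) : g(x)(k) \le g(y)(k) \}$$
 are $\uB$, then $\HOD \models$ ``$B \cap \HOD$ is $\uB$.''
\end{lemma}
\begin{proof}
The following hold in $V$:
\begin{itemize}
\item[(i)] Each $R_k$ is a prewellordering of $\R$.
\item[(ii)] There are no reals $x, x_0, x_1, \dots$ such that for all
 $n$, we have $x_n \supseteq x \res n$, $\chi_B(x_n) \ne \chi_B(x)$,
 and $x_n \mathrel{R_k} x_{n+1} \mathrel{R_k} x_n$ for all $k < n$.
\end{itemize}
For (ii), note that $g(x_n)$ would converge to a branch of $T_x$ whose
 first entry is not $\chi_B(x)$.

Let $\kappa$ be an infinite cardinal and let
 $G \subseteq \Col(\omega,\kappa)$ be generic over $V$.
Fix pairs of trees as in Fact~\ref{ub_fact} for $B$ and for each
 $R_k$.
Consider any one way in which (i) or (ii) could fail: a failure of
 transitivity, totality, or wellfoundedness of some $R_k$, or a
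 counterexample to (ii) with a given value of $\chi_B(x)$.
It consists of countably many reals subject to countably many
 conditions.
Each condition is closed, or says that a certain tuple lies in the
 projection of one of the fixed trees.
The tree that searches for such reals, together with branches
 witnessing the conditions, is wellfounded in $V$ and hence in $V[G]$.
So (i) and (ii) hold of $B^*$ and the $R_k^*$ in $V[G]$.

In $V[G]$, let $g^*(x)(k)$ be the rank of $x$ in $R^*_k$, and for
 $i \in \{0,1\}$ let
 $$U^i = \{ (x \res n, g^*(x) \res n) :
 n < \omega \text{ and } \chi_{B^*}(x) = i \}.$$
By (ii), $U^1$ projects to $B^*$ and $U^0$ projects to its complement.
Since $\Col(\omega,\kappa)$ is homogeneous, the empty condition
 decides whether any given pair lies in $U^i$.
The decision does not depend on our choice of trees, because $B^*$ and
 the $R^*_k$ do not.
Hence $U^0$ and $U^1$ lie in $V$ and are definable there from $T$ and
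 $\kappa$, so they belong to $\HOD$.

By absoluteness of wellfoundedness, $U^1$ projects to $B \cap \HOD$ in
 $\HOD$, and $U^0, U^1$ project to complements in $\HOD[G]$.
By homogeneity, the latter is forced over $\HOD$ by the empty
 condition.
As $\kappa$ was arbitrary, we may apply Fact~\ref{ub_fact} in $\HOD$.
\end{proof}

\begin{theorem}[Main Theorem]
\label{main}
Assume \tn{(H1)--(H3)}, and suppose that $C$ and $\R \setminus C$
 carry ordinal definable $\uB$ scales.
If a $(\Sigma^2_1)^{\uB}$ statement $\varphi(C)$ holds, then
 $\HOD \models \varphi(C \cap \HOD)$.
\end{theorem}
\begin{proof}
Fix a uB set $A$ with $(\R,A,C) \models \psi$.
By (H1), take uB scales on $A$ and its complement, along with the
 given scales on $C$ and its complement.
We may assume that each norm is the rank function of its
 prewellordering.
Let $D$ be the join of these countably many prewellorderings, which is
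 uB, and let $N = L(D,\R)$.

As usual $N \models \DC$, and $N \models \AD$ by (H3).
Every set of reals in $N$ is a continuous preimage of $(D,\R)^\#$, and
 so is uB by (H2).
Also, as observed in \cite{gh}, $N$ is definable from an ordinal.
Indeed, by (H3) the uB sets have Wadge ranks, and uB sets of equal
 rank are continuous preimages of each other up to complementation.
So $N = L(E,\R)$ for every uB set $E$ of the same rank as $D$.

The trees of our four scales belong to $N$.
Thus $A$ is Suslin and co-Suslin in $N$, and $C$ is decided by a tree
 $S \in N \cap \HOD$.
Apply Theorem~\ref{basis} in $N$ to get $B$ with
 $(\R,B,C) \models \psi$.
Since $N$ and $S$ are ordinal definable, every tree on ordinals that
 is $\OD_S$ in $N$ belongs to $\HOD$.
We use this twice.

First, some tree in $N \cap \HOD$ decides $B$.
Its relations $R_k$ lie in $N$, as does $B$, so they are all uB.
By Lemma~\ref{stretch}, $B \cap \HOD$ is uB in $\HOD$.

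Second, each relation definable without parameters in $(\R,B,C)$ is
 the projection of a tree in $\HOD$.
So if a formula with parameters from $\R \cap \HOD$ has a solution in
 $(\R,B,C)$, a leftmost branch gives a solution in $\HOD$.
By the Tarski--Vaught test,
 $$(\R \cap \HOD,\, B \cap \HOD,\, C \cap \HOD) \preceq (\R,B,C).$$
Hence $B \cap \HOD$ witnesses $\varphi(C \cap \HOD)$ in $\HOD$.
\end{proof}

Together with Fact~\ref{lc_fact}, this gives the large cardinal
 version.
The case $C = \emptyset$ is the theorem without parameters.

\begin{cor}[Goldberg, Hathaway]
\label{woodin_version}
Suppose there is a proper class of Woodin cardinals, and that $C$ and
 $\R \setminus C$ carry ordinal definable $\uB$ scales.
If a $(\Sigma^2_1)^{\uB}$ statement $\varphi(C)$ holds, then
 $\HOD \models \varphi(C \cap \HOD)$.
\end{cor}

\end{document}
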